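\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\title[Minimal Lagrangian maps and arbitrary cone angles]{Minimal Lagrangian maps between hyperbolic surfaces with arbitrary cone angles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\fkp}{\mathfrak{p}}
\newcommand{\Sp}{\Sigma_\fkp}
\newcommand{\Diff}{\mathrm{Diff}_0(\Sigma_\fkp)}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\Int}{int}

\theoremstyle{plain}
\newtheorem*{Theo}{Main Theorem}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\begin{document}

\begin{abstract}
We extend the Labourie--Schoen theorem to two hyperbolic cone surfaces $(\Sigma,g_1)$ and $(\Sigma,g_2)$ whose cone angles are arbitrary and unrelated. The holomorphic $1$-energy has a unique limiting minimizer. It is a minimal Lagrangian diffeomorphism between two open sets, and the rest of each surface consists of convex regions which are collapsed onto the cone points of the other. When the angles of $g_1$ are smaller than $\pi$ and at least those of $g_2$, it is the only minimal Lagrangian embedding isotopic to the identity. It is then the Gauss map of a maximal surface in anti-de Sitter space with the holonomy of spinning particles.
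\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

An orientation-preserving local diffeomorphism between hyperbolic surfaces is \textbf{minimal Lagrangian} when it preserves area and its graph has zero mean curvature in the Riemannian product. By a theorem of F. Labourie \cite{Lab} and R. Schoen \cite{Sch}, two hyperbolic metrics on a closed surface are related by exactly one such diffeomorphism isotopic to the identity. These maps are the Gauss maps of maximal surfaces in anti-de Sitter (AdS) space \cite{KS,BS}, which accounts for much of their interest.

Let $\Sigma$ be a closed oriented surface, let $\fkp=\{p_1,\dots,p_n\}\subset\Sigma$ with $n\geq1$, and put $\Sp:=\Sigma\setminus\fkp$. For $\alpha\in(0,\infty)^n$, let $\M_\alpha$ be the set of hyperbolic metrics on $\Sp$ with a \textbf{cone singularity of angle $2\pi\alpha_i$} at each $p_i$. This means that they read $dr^2+\alpha_i^2\sinh^2r\,d\theta^2$ in some polar coordinates around $p_i$. Fix $g_1\in\M_\alpha$ and $g_2\in\M_{\alpha'}$. J. Toulisse \cite{Tou1} extended the Labourie--Schoen theorem to the case $\alpha=\alpha'\in(0,\frac12)^n$. For different $\alpha,\alpha'\in(0,\frac12)^n$ he constructed in \cite{Tou2} a diffeomorphism with minimal graph, and proved it unique when $\alpha_i<\alpha_i'$ for all $i$. He asked whether it is related to a maximal surface in an AdS manifold with spinning particles, as introduced in \cite{BM} in the flat case. See also \cite{Mar} for uniqueness of minimal diffeomorphisms between smooth metrics, \cite{Tam} for cusps and geodesic boundary, and \cite{ES} for spherical cone surfaces.

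The diffeomorphism of \cite{Tou2} is not Lagrangian when $\alpha\neq\alpha'$, so it is not a Gauss map. We show that there is nevertheless a canonical minimal Lagrangian map, with no condition on the angles. One has to allow a cone point of one surface to open up into a convex region of the other.

Let $\Diff$ be the group of homeomorphisms of $\Sigma$ which are isotopic to the identity relative to $\fkp$ and restrict to diffeomorphisms of $\Sp$. An embedding of an open subset of $\Sp$ into $\Sp$ is \textbf{isotopic to the identity} if its restriction to each compact set extends to an element of $\Diff$. An open set $D\subset\Sp$ is \textbf{convex} if the components of $D\cap B$ are convex for every convex disk $B\subset\Sp$. For a map $F:(\Sp,g_1)\to(\Sp,g_2)$, let $\|dF\|_1=\lambda_1+\lambda_2$ be the sum of the singular values of $dF$. The \textbf{holomorphic $1$-energy} of $F$ is
$$\E(F):=\int_{\Sp}\|dF\|_1\,dA_1.$$
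The graph of $F$ has area element $\sqrt{(\lambda_1+\lambda_2)^2+(1-\lambda_1\lambda_2)^2}\,dA_1$. So $\E(F)$ is at most the area of the graph, with equality when $F$ preserves area.

\begin{Theo}
Let $\alpha,\alpha'\in(0,\infty)^n$, $g_1\in\M_\alpha$ and $g_2\in\M_{\alpha'}$. All minimizing sequences for $\E$ in $\Diff$ converge in measure to the same map $\Psi$, and their inverses converge in measure to the same map $\Psi'$. There are disjoint open sets $\Omega,D_1,\dots,D_n$ in $(\Sp,g_1)$ and disjoint open sets $\Omega',D_1',\dots,D_n'$ in $(\Sp,g_2)$, each family covering a set of full measure, such that:
\begin{itemize}
\item[i.] $\Psi:\Omega\to\Omega'$ is a minimal Lagrangian diffeomorphism isotopic to the identity, with inverse $\Psi'$.
\item[ii.] $D_i$ and $D_i'$ are convex, $\Psi\equiv p_i$ on $D_i$, and $\Psi'\equiv p_i$ on $D_i'$.
\item[iii.] If $\alpha_i<\frac12$, then $D_i\neq\emptyset$ if and only if $\alpha_i<\alpha_i'$. In this case $D_i$ contains a punctured neighborhood of $p_i$ and has area at most $2\pi(\alpha_i'-\alpha_i)$. The same holds for $D_i'$, with $\alpha$ and $\alpha'$ exchanged.
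\end{itemize}
\end{Theo}

For angles smaller than $\pi$ we can say more.

\begin{theo}\label{small}
Let $\alpha,\alpha'\in(0,\frac12)^n$, and assume one of the following:
\begin{itemize}
\item[(a)] $\alpha_i'\leq\alpha_i$ for all $i$;
\item[(b)] $\Sp$ is not a thrice-punctured sphere, and for all $i$
$$\tan\big(\pi\max(\alpha_i,\alpha'_i)\big)\cos\big(\pi\min(\alpha_i,\alpha'_i)\big)<1.$$
\end{itemize}
Then $\Sigma\setminus\Omega$ is a disjoint union $\Delta_1\sqcup\dots\sqcup\Delta_n$. If $\alpha_i\geq\alpha_i'$ then $\Delta_i=\{p_i\}$. Otherwise $\Delta_i$ is a closed convex disk of area $2\pi(\alpha_i'-\alpha_i)$ containing $p_i$ in its interior. The symmetric statement holds for $\Sigma\setminus\Omega'$.

In case {\rm(a)}, $\Psi$ is the only minimal Lagrangian embedding $(\Sp,g_1)\to(\Sp,g_2)$ isotopic to the identity. If {\rm(a)} fails, there is no such embedding.
\end{theo}

The inequality in (b) holds when all the angles are at most $\frac\pi2$, and also when $\alpha'$ is close to $\alpha$. For $\alpha=\alpha'$ we recover the theorem of \cite{Tou1}. The next statement answers the question of \cite{Tou2}, with $\Psi$ in place of the minimal diffeomorphism.

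\begin{cor}\label{ads}
Assume {\rm(a)} or {\rm(b)}, and let $\rho_1,\rho_2$ be the holonomies of $g_1,g_2$. The graph of $\Psi$ is the image of the Gauss map of a $(\rho_1,\rho_2)$-equivariant maximal surface in $\mathrm{AdS}_3$, with principal curvatures in $(-1,1)$. The holonomy around $p_i$ is that of a spinning particle: a rotation of angle $\pi(\alpha_i+\alpha_i')$ around a timelike geodesic, composed with a translation along it. The length of the translation is $\pi|\alpha_i-\alpha_i'|$, which is half the area of the collapsed disk.
\end{cor}

We use neither harmonic maps nor Teichm\"uller space. On a branched cover all the cone angles exceed $2\pi$, and the metrics can be approximated by smooth ones of curvature at most $-1$. For these, S. Trapani and G. Valli \cite{TV} found a smooth minimizer of $\E$. The functional and its convexity come from their work and from \cite{BMS}. The convexity degenerates in the limit, since the minimizers become constant on open sets. The main point is that the curvature concentrated near a cone point compensates exactly for this degeneration. The limit is then analyzed like the subdifferential of a convex function in Alexandrov's theory of the Monge--Amp\`ere equation. A related polyhedral picture, with one flat cone metric and one smooth hyperbolic metric, appears in \cite{FP}.

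Section \ref{codazzi} contains three lemmas on smooth minimizers and the construction of the smoothings. In Section \ref{energy} we prove that minimizing sequences converge. In Section \ref{minimal} we describe the limit and prove the statements above.

Some questions remain. Outside case (a), we characterize $\Psi$ only as a minimizer, and not by local conditions. For large angles we do not exclude that $\Omega$ is empty, in which case both surfaces are tiled by convex sets (see Remark \ref{nonempty} for small angles). Finally, Corollary \ref{ads} gives an AdS structure around the maximal surface. We do not study the regularity of $\partial\Delta_i$, nor the extension of this structure up to the axis of the particle.

\section{Codazzi maps and cone singularities}\label{codazzi}

\subsection{Codazzi maps}

Let $f:(U,h_1)\to(V,h_2)$ be an orientation-preserving local diffeomorphism between Riemannian surfaces. Write $df=Rb$, where $b$ is self-adjoint and positive and $R:TU\to f^*TV$ is an isometry. Thus $\|df\|_1=\tr b$. We call $f$ a \textbf{Codazzi map} if $R$ is parallel. This is equivalent to $d^\nabla b=0$, and it passes to the inverse map. Since $R$ intertwines the two connections, a Codazzi map preserves the curvature forms:
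\begin{equation}\label{curv}
f^*(K_2\,dA_2)=K_1\,dA_1,\qquad\text{that is,}\qquad (K_2\circ f)\det b=K_1.
\end{equation}
Between hyperbolic surfaces, the Codazzi maps are exactly the minimal Lagrangian maps (see \cite{Lab,BS}).

\begin{theo}[Trapani--Valli \cite{TV}]\label{tv}
Let $h_1,h_2$ be smooth metrics of strictly negative curvature on a closed oriented surface $S$. There is a unique Codazzi diffeomorphism $(S,h_1)\to(S,h_2)$ isotopic to the identity.
\end{theo}

It is obtained in \cite{TV} as the minimizer of $\int|\partial f|$, which is a constant multiple of $\E$. The Euler--Lagrange equation is $\Div R=0$, and for an isometry in dimension two this means $\nabla R=0$.

A \textbf{Hadamard surface} is a complete simply connected surface of non-positive curvature. We write $v(x,x')$ for the unit tangent vector at $x$ of the geodesic from $x$ to $x'$. The first lemma is a pointwise form of the convexity of $\E$.

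\begin{lemma}\label{calib}
Let $X$ be a Hadamard surface with $K\leq-1$. Let $f:U\to X$ be a Codazzi map and $F:U\to X$ a smooth map. Put $d:=d(f,F)$ and $Y:=R^{-1}\exp_f^{-1}F$. Let $\lambda$ be the smallest eigenvalue of $b$. Let $\kappa(x)$ be the curvature at $f(x)$ of the circle centered at $F(x)$, with the convention $d\kappa=1$ where $d=0$. Then $|Y|=d$, $d\kappa\geq d\coth d\geq1$, and
$$\Div Y\leq\|dF\|_1-\tr b-(d\kappa-1)\lambda.$$
\end{lemma}

\begin{proof}
Put $V:=\exp_f^{-1}F$. Where $d=0$ we have $\nabla V=dF-df$, and the inequality is clear. Where $d>0$, let $v:=V/d$ and complete it to an orthonormal basis $(v,\nu)$. Let $(v',\nu')$ be the parallel transport of this basis to $F(x)$. The Jacobi equation gives
$$\langle\nabla_wV,v\rangle=\langle dFw,v'\rangle-\langle df\,w,v\rangle,\qquad
\langle\nabla_wV,\nu\rangle=a\langle dFw,\nu'\rangle-d\kappa\langle df\,w,\nu\rangle,$$
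where $0<a\leq d/\sinh d$ and $\kappa\geq\coth d$ by comparison. Take $e_1:=R^{-1}v$ and $e_2:=R^{-1}\nu$. Since $R$ is parallel,
$$\Div Y=\langle dFe_1,v'\rangle+a\langle dFe_2,\nu'\rangle-\tr b-(d\kappa-1)\langle be_2,e_2\rangle.$$
The first two terms add up to at most $\|dF\|_1$.
\end{proof}

The second lemma plays the role of the monotonicity of the gradient of a convex function.

\begin{lemma}\label{monotone}
Let $f$ be a Codazzi diffeomorphism between Hadamard surfaces. For $x\neq x'$,
$$\big\langle R_x\,v(x,x'),\,v(f(x),f(x'))\big\rangle>0.$$
\end{lemma}

\begin{proof}
Let $c:[0,T]\to U$ be the unit speed geodesic from $x$ to $x'$, and put $\sigma:=f\circ c$. The unit field $N:=Rc'$ is parallel along $\sigma$, and $\langle\sigma',N\rangle=\langle bc',c'\rangle>0$. Let $\ell_t$ be the complete geodesic through $\sigma(t)$ orthogonal to $N(t)$. The normal velocity $y$ of this family, counted in the direction of $N$, satisfies $y''=|K|y$ along $\ell_t$. At $\sigma(t)$ we have $y>0$, and $y'=0$ because $N$ is parallel. Hence $y>0$ on all of $\ell_t$. So the signed distance from $\ell_t$ to the fixed point $f(x')$ decreases strictly with $t$. It vanishes at $t=T$, so it is positive at $t=0$.
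\end{proof}

\begin{lemma}\label{heinz}
Let $U\subset\mathbb H^2$ be a disk. Let $(b_k)$ be positive self-adjoint tensors on $U$ with $d^\nabla b_k=0$, $\det b_k=1$ and $\sup_k\int_U\tr b_k<\infty$. Then $(b_k)$ is bounded in $\mathcal C^\infty_{\rm loc}(U)$.
\end{lemma}

\begin{proof}
In the Klein model, the bilinear form associated with $b_k$ is $(1-|z|^2)^{-1/2}D^2u_k$ for a convex function $u_k$, and $\det b_k=1$ reads $\det D^2u_k=(1-|z|^2)^{-2}$ (see \cite{BSe}). The Hessians $D^2u_k$ are locally bounded in $L^1$. After subtracting affine functions, the $u_k$ are therefore locally bounded in $L^1$, hence in $L^\infty$ by convexity. By the interior estimate of Heinz \cite{Hei}, a solution of a two-dimensional Monge--Amp\`ere equation with smooth positive right-hand side has its second derivatives locally bounded in terms of that right-hand side and $\sup|u|$. Elliptic regularity then bounds the higher derivatives.
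\end{proof}

\subsection{Smoothing the cone singularities}

After an isotopy, we may assume that $g_1$ and $g_2$ have their normal forms in the same polar coordinates. They are then bi-Lipschitz, and
$$m:=\inf_{\Diff}\E<\infty.$$

By Gauss--Bonnet, $\chi(\Sp)<0$. Fix an integer $k\geq2$ so large that $k\alpha_i>1$ and $k\alpha_i'>1$ for all $i$, and that the orbifold $\Sigma$ with points of order $k$ at the $p_i$ is hyperbolic. Let $X$ be its universal cover, $\Pi$ its fundamental group, and $P\subset X$ the preimage of $\fkp$. We call the points of $P$ \textbf{cone points} and the other points \textbf{regular}. The lifts of $g_1$ and $g_2$ have cone angles larger than $2\pi$, so they are $\mathrm{CAT}(-1)$. If $q\in P$ lies over $p_i$, its stabilizer is generated by a rotation whose angle is $2\pi\alpha_i$ for $g_1$ and $2\pi\alpha_i'$ for $g_2$.

Each element of $\Diff$ has a unique lift to $X$ commuting with $\Pi$, which we denote by the same letter. The distance between two such maps is always measured in $X$. It is a $\Pi$-invariant function, so we can view it on $\Sigma$.

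Near $q\in P$, either metric reads $dr^2+a^2\sinh^2r\,d\theta^2$ with $\theta\in\mathbb R/2\pi\mathbb Z$ and $a>1$. Fix a smooth function $\chi\geq0$ on $[0,\infty)$ which is constant near $0$ and positive exactly on $[0,1)$. For $t\geq0$ and small $\ep>0$, consider the smooth metric $d\rho^2+w(\rho)^2d\theta^2$, where
$$w''=\big(1+t\ep^{-2}\chi(\rho/\ep)\big)w,\qquad w(0)=0,\quad w'(0)=1.$$
The quantity $w'^2-w^2$ is constant for $\rho\geq\ep$. This constant equals $1$ for $t=0$ and tends to infinity with $t$. Choose $t=t_\ep$ so that it equals $a^2$. Rescaling the equation by $\ep$ shows that $t_\ep$ stays in a compact subset of $(0,\infty)$. For $\rho\geq\ep$ we get $w=a\sinh(\rho-\ep+r_\ep)$, with $r_\ep$ comparable to $\ep$.

We can thus replace the disk $\{r\leq r_\ep\}$ by the \textbf{cap} $\{\rho\leq\ep\}$, identifying the two by a uniformly bi-Lipschitz radial diffeomorphism. Doing this equivariantly gives smooth $\Pi$-invariant metrics $g_1^\ep,g_2^\ep$ on $X$. They have the following properties, where $c$, $C$ and $c_\tau$ denote positive constants independent of $\ep$.
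\begin{itemize}
\item[(S1)] $g_j^\ep$ has curvature $K_j^\ep\leq-1$, it equals $g_j$ outside the caps, and $C^{-1}g_j\leq g_j^\ep\leq Cg_j$. The distance of $g_j^\ep$ converges locally uniformly to that of $g_j$, and hence so do the geodesics.
\item[(S2)] In a cap, $|K_j^\ep|\leq C\ep^{-2}$. For $\tau\in(0,1)$, we have $|K_j^\ep|\geq c_\tau\ep^{-2}$ on $\{\rho\leq(1-\tau)\ep\}$.
\item[(S3)] The measures $|K_j^\ep|\,dA_j^\ep$ converge weakly to a measure $\mu_j$. It is the sum of $dA_j$ and of an atom at each cone point. Over $p_i$, the atom has mass $2\pi(k\alpha_i-1)$ for $j=1$ and $2\pi(k\alpha_i'-1)$ for $j=2$.
\end{itemize}

\begin{prop}
There is $f_\ep\in\Diff$ whose lift is a Codazzi diffeomorphism $(X,g_1^\ep)\to(X,g_2^\ep)$.
\end{prop}

\begin{proof}
Let $\Pi_0\subset\Pi$ be a torsion-free normal subgroup of finite index. Apply Theorem \ref{tv} on $X/\Pi_0$, and let $f_\ep$ be the lift which commutes with $\Pi_0$. For $\gamma\in\Pi$, the map $\gamma^{-1}f_\ep\gamma$ is also Codazzi and commutes with $\Pi_0$. By uniqueness it equals $f_\ep$. So $f_\ep$ commutes with $\Pi$, and in particular fixes each cone point. It descends to a homeomorphism of $(\Sigma,\fkp)$ which acts trivially on $\Pi$. Such a homeomorphism is isotopic to the identity relative to $\fkp$ \cite{MH}.
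\end{proof}

We write $df_\ep=R_\ep b_\ep$ for the metrics $g_1^\ep,g_2^\ep$. All the statements about $f_\ep$ also apply to $f_\ep^{-1}$, with the two metrics exchanged.

\section{The holomorphic $1$-energy}\label{energy}

Let $\E_\ep$ be the energy for the metrics $g_1^\ep,g_2^\ep$. A change of variables shows that a diffeomorphism and its inverse have the same energy. In this section we prove:

\begin{theo}\label{convergence}
There is a $\Pi$-equivariant measurable map $\Psi:X\to X$ such that $f_\ep\to\Psi$ in measure as $\ep\to0$, and such that every minimizing sequence for $\E$ in $\Diff$ converges to $\Psi$ in measure.
\end{theo}

\subsection{Energy of the approximations}

Let $F:X\setminus P\to X\setminus P$ be smooth and equivariant, and assume that it moves points by a bounded distance. Integrate Lemma \ref{calib}, with $f=f_\ep$, over $\Sigma$ minus small disks around $\fkp$. Since $Y$ is bounded, the boundary terms tend to $0$, and we get
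\begin{equation}\label{gain}
0\leq\int_{\Sp}(d\kappa-1)\lambda\,dA_1^\ep\leq\E_\ep(F)-\E_\ep(f_\ep).
\end{equation}
Moreover, (S1) and dominated convergence give
\begin{equation}\label{dom}
\E_\ep(F)\to\E(F)\qquad\text{whenever }\E(F)<\infty.
\end{equation}
In particular $\limsup\E_\ep(f_\ep)\leq m$.

\begin{lemma}\label{caps}
Let $Z_\ep\subset\Sigma$ be the set of points which $f_\ep$ sends into a cap. Then $\int_{Z_\ep}\tr b_\ep\,dA_1^\ep\leq C\ep$. Moreover $\E_\ep(f_\ep)\to m$.
\end{lemma}

\begin{proof}
The coordinate $\rho$ of $g_2^\ep$ is defined on a disk of fixed radius around each cone point. Let $\zeta(\rho)$ be a fixed cut-off function supported in this disk and equal to $1$ near its center. Consider the invariant Lipschitz vector field
$$W:=\min(\rho,\ep)\,\zeta(\rho)\,\partial_\rho.$$
The tensor $\nabla W$ is symmetric. Since $w'/w\geq1/\rho$, we have $\nabla W\geq\mathrm{Id}$ in the caps and $\nabla W\geq-C\ep\,\mathrm{Id}$ elsewhere. As $R_\ep$ is parallel,
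$$0=\int_\Sigma\Div\big(R_\ep^{-1}W\circ f_\ep\big)=\int_\Sigma\tr\big(R_\ep^{-1}(\nabla W)R_\ep\,b_\ep\big)\geq\int_{Z_\ep}\tr b_\ep-C\ep\,\E_\ep(f_\ep).$$
This proves the first claim. Applied to $f_\ep^{-1}$, it shows that the energy of $f_\ep$ on the caps of the source is also $O(\ep)$. By (S1), $m\leq\E(f_\ep)\leq\E_\ep(f_\ep)+C\ep$, which gives the second claim.
\end{proof}

\subsection{Uniform convexity}

On $Z_\ep$ the eigenvalue $\lambda$ in \eqref{gain} is typically of order $\ep$. The next proof shows that $\kappa$ is then of order $1/\ep$.

\begin{lemma}\label{stable}
For each $\delta>0$ there are $\eta>0$ and $\ep_0>0$ with the following property. If $\ep<\ep_0$ and $F\in\Diff$ satisfies $\E_\ep(F)\leq\E_\ep(f_\ep)+\eta$, then the set $\{d(f_\ep,F)>\delta\}\subset\Sigma$ has area less than $\delta$.
\end{lemma}

\begin{proof}
For $\tau\in(0,1)$, call a point $x$ \emph{good} if it lies outside the caps and satisfies one of the following:
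\begin{itemize}
\item[(1)] $f_\ep(x)$ is outside the caps and $\tr b_\ep(x)\leq1/\tau$;
\item[(2)] $f_\ep(x)$ is in the part $\{\rho\leq(1-\tau)\ep\}$ of a cap and $\tr b_\ep(x)\leq\ep/\tau$.
\end{itemize}
By Chebyshev's inequality and Lemma \ref{caps}, the bounds on $\tr b_\ep$ exclude a set of area at most $C\tau$. The annuli $\{(1-\tau)\ep<\rho\leq\ep\}$ have total curvature at most $C\tau$ in absolute value, by (S2). By \eqref{curv} and $|K_1^\ep|\geq1$, their preimage has area at most $C\tau$. So the points which are not good cover an area at most $C(\tau+\ep^2)$. Fix $\tau$ so that this is less than $\delta/2$ for small $\ep$.

Let $x$ be a good point with $d>\delta$. In case (1) we have $\det b_\ep=1$, so $\lambda\geq\tau$ and
$$(d\kappa-1)\lambda\geq(\delta\coth\delta-1)\tau.$$
In case (2), \eqref{curv} and (S2) give $\det b_\ep\geq c\ep^2$, so $\lambda\geq c\tau\ep$. Along the geodesic from $F(x)$ to $f_\ep(x)$, the curvature of the circles centered at $F(x)$ is positive and solves $\kappa'=|K_2^\ep|-\kappa^2$. On the last segment of length $\tau\ep/2$ we have $|K_2^\ep|\geq c_{\tau/2}\,\ep^{-2}$. Therefore
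$$\kappa(x)\geq\frac{c'}{\ep},\qquad\text{where}\quad c':=\sqrt{c_{\tau/2}}\,\tanh\Big(\frac\tau2\sqrt{c_{\tau/2}}\Big).$$
For small $\ep$ this gives $(d\kappa-1)\lambda\geq\frac12cc'\tau\delta$.

In both cases the integrand of \eqref{gain} is at least a constant $c_\delta>0$ independent of $\ep$. We take $\eta:=c_\delta\delta/3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{convergence}]
Given $\delta$, take $\eta$ as in Lemma \ref{stable}. Let $F\in\Diff$ satisfy $\E(F)<m+\eta$. By \eqref{dom} and Lemma \ref{caps}, $\E_\ep(F)\leq\E_\ep(f_\ep)+\eta$ for all small $\ep$. So for all small $\ep$, the map $f_\ep$ is $\delta$-close to $F$ off a set of area $\delta$. By (S1), the same holds for $g_1$ and $g_2$ with $C\delta$ in place of $\delta$. Hence $(f_\ep)$ is Cauchy in measure, and its limit $\Psi$ is $C\delta$-close in measure to every such $F$.
\end{proof}

Exchanging the two metrics, we get a map $\Psi'$. It is the limit of the $f_\ep^{-1}$, and of the inverses of every minimizing sequence.

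\section{Minimal Lagrangian maps between cone surfaces}\label{minimal}

\subsection{Existence}

We first take a limit of the graphs of the $f_\ep$.

\begin{lemma}
The distance between $x$ and $f_\ep(x)$ is bounded independently of $x\in X$ and $\ep$.
\end{lemma}

\begin{proof}
Put $y:=f_\ep(x)$, and assume $y\neq x$. Let $e:=-R_\ep^{-1}v(y,x)\in T_xX$. Since $K_1^\ep\leq-1$, the sector of half-angle $\pi/4$ around $e$ contains a ball of any given radius within a controlled distance of $x$. As $\Pi$ acts cocompactly, the sector contains a cone point $q\neq x$ at uniformly bounded distance from $x$. We have $f_\ep(q)=q$. By Lemma \ref{monotone}, the angle between $R_\ep e$ and $v(y,q)$ is at most $3\pi/4$. So the segment $[x,q]$, which has bounded length, is seen from $y$ under an angle at least $\pi/4$. By comparison with the Euclidean plane, $d(y,x)$ is bounded.
\end{proof}

From now on $\ep$ tends to $0$ along a sequence for which the graphs of $f_\ep$ converge, in the Hausdorff sense on compact sets, to a closed set $\Gamma\subset X\times X$. This set is $\Pi$-invariant and contains $(q,q)$ for each $q\in P$. By the lemma, the fibers
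$$\Gamma(x):=\{y:(x,y)\in\Gamma\},\qquad\Gamma^{-1}(y):=\{x:(x,y)\in\Gamma\}$$
are compact and non-empty. Also, for each neighborhood $V$ of $\Gamma(x)$ there is a neighborhood $U$ of $x$ such that $f_\ep(U)\subset V$ for small $\ep$.

By \eqref{curv} and (S3), the measures $(\mathrm{id},f_\ep)_*(|K_1^\ep|\,dA_1^\ep)$ subconverge to a measure supported on $\Gamma$ with marginals $\mu_1$ and $\mu_2$. So for every compact $Z\subset X$,
\begin{equation}\label{mass}
\mu_1(Z)\leq\mu_2(\Gamma(Z)),\qquad\mu_2(Z)\leq\mu_1(\Gamma^{-1}(Z)).
\end{equation}
Let $H(y)$ be the closed convex hull of $\Gamma^{-1}(y)$ in $(X,g_1)$.

\begin{lemma}\label{hull}
If $x\in\Int H(y)$, then $\Gamma(x)=\{y\}$.
\end{lemma}

\begin{proof}
Assume first that $x$ is regular, and that $(x,y')\in\Gamma$ with $y'\neq y$. Choose $x_\ep\to x$ with $y_\ep:=f_\ep(x_\ep)\to y'$. Along a subsequence, $R_\ep^{-1}v(y_\ep,y)$ converges to a unit vector $e\in T_xX$.

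Let $z\in\Gamma^{-1}(y)\setminus\{x\}$, and choose $z_\ep\to z$ with $f_\ep(z_\ep)\to y$. By comparison, the angle between $v(y_\ep,f_\ep(z_\ep))$ and $v(y_\ep,y)$ tends to $0$. So Lemma \ref{monotone} gives $\langle e,v(x,z)\rangle\geq0$ in the limit.

Let $\ell$ be the complete geodesic through $x$ orthogonal to $e$ which, at each cone point it meets, makes an angle exactly $\pi$ on the side of $-e$. The closed half-plane bounded by $\ell$ on the side of $e$ is convex. It contains every geodesic leaving $x$ in a direction $v$ with $\langle e,v\rangle\geq0$: such a geodesic can leave $\ell$ only towards that side, and cannot come back. So this half-plane contains $H(y)$. Since $x\in\ell$, this contradicts $x\in\Int H(y)$.

If $x$ is a cone point, then $f_\ep\to y$ uniformly on a small circle around $x$, by the first case. As $f_\ep$ is a homeomorphism of $X$, the same holds on the disk bounded by this circle.
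\end{proof}

Define the open sets
$$\widetilde\Omega:=X\setminus\bigcup_{q\in P}\Gamma^{-1}(q),\qquad\widetilde\Omega':=X\setminus\bigcup_{q\in P}\Gamma(q),$$
and let $\Omega,\Omega'\subset\Sp$ be their projections. For $q$ over $p_i$, let $D_i$ be the projection of $\Int H(q)\setminus P$. Define $D_i'$ symmetrically.

\begin{prop}\label{existence}
These sets satisfy parts {\rm i} and {\rm ii} of the Main Theorem.
\end{prop}

\begin{proof}
By Lemma \ref{hull}, the sets $\Int H(q)$ are disjoint from each other and from $\widetilde\Omega$, and $f_\ep\to q$ on $\Int H(q)$. So $D_i$ is convex and $\Psi\equiv p_i$ on it. A point which lies neither in $\widetilde\Omega$ nor in any $\Int H(q)$ belongs to some $\partial H(q)$. These boundaries have measure zero.

Let $x\in\widetilde\Omega$. There is a disk $U$ around $x$ such that, for small $\ep$, both $U$ and $f_\ep(U)$ lie in a fixed compact subset of $X\setminus P$. On $U$, the map $f_\ep$ is then a Codazzi map between hyperbolic metrics, with bounded energy. By Lemma \ref{heinz} and the equations $df_\ep=R_\ep b_\ep$, $\nabla R_\ep=0$, the maps $f_\ep$ are bounded in $\mathcal C^\infty_{\rm loc}(U)$. Their only possible limit is $\Psi$. So $f_\ep\to\Psi$ in $\mathcal C^\infty_{\rm loc}(\widetilde\Omega)$, and $\Psi$ is minimal Lagrangian there.

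In particular, $f_\ep$ maps each small neighborhood of $x$ onto a set containing a fixed neighborhood of $\Psi(x)$. Since $f_\ep$ is injective,
\begin{equation}\label{single}
\Gamma(x)=\{\Psi(x)\},\qquad\Gamma^{-1}(\Psi(x))=\{x\}\qquad\text{for }x\in\widetilde\Omega.
\end{equation}
So $\Psi(x)\in\widetilde\Omega'$ and $\Psi'(\Psi(x))=x$. By symmetry, $\Psi:\Omega\to\Omega'$ is a diffeomorphism with inverse $\Psi'$. On each compact subsurface of $\Omega$ it is an embedding and a smooth limit of elements of $\Diff$, so it extends to an element of $\Diff$.
\end{proof}

\subsection{Cone angles smaller than $\pi$}

Let $q$ be a cone point over $p_i$. By \eqref{mass} and Lemma \ref{hull},
\begin{equation}\label{balance}
\mu_1(\Int H(q))\leq2\pi(k\alpha_i'-1)\leq\mu_1(\Gamma^{-1}(q)).
\end{equation}
The next proposition gives part iii and completes the proof of the Main Theorem.

\begin{prop}\label{dichotomy}
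Assume $\alpha_i<\frac12$. If $\alpha_i\geq\alpha_i'$, then $\Gamma^{-1}(q)=\{q\}$. If $\alpha_i<\alpha_i'$, then $q\in\Int H(q)$ and $\Area H(q)\leq2\pi k(\alpha_i'-\alpha_i)$.
\end{prop}

\begin{proof}
If $\Gamma^{-1}(q)=\{q\}$, the second inequality of \eqref{balance} gives $\alpha_i'\leq\alpha_i$.

Otherwise, take $x\in\Gamma^{-1}(q)\setminus\{q\}$. The set $H(q)$ contains $q$, and it is invariant under the rotation $\gamma$ of angle $2\pi\alpha_i$ around $q$. As $2\pi\alpha_i<\pi$, the segment $[x,\gamma x]$ misses $q$. The geodesics from $q$ to the points of this segment fill a sector of angle at least $2\pi\alpha_i$ near $q$. The images of this sector under the powers of $\gamma$ cover a neighborhood of $q$, so $q\in\Int H(q)$. The first inequality of \eqref{balance} now gives
$$2\pi(k\alpha_i-1)+\Area H(q)\leq2\pi(k\alpha_i'-1).$$
This is the area bound, and it forces $\alpha_i<\alpha_i'$.
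\end{proof}

\begin{rem}\label{nonempty}
If all the angles are smaller than $\pi$, part iii and Gauss--Bonnet give
$$\Area(\Omega)\geq-2\pi\Big(\chi(\Sigma)+\sum_{i=1}^n\big(\max(\alpha_i,\alpha_i')-1\big)\Big).$$
This is positive unless $\Sp$ is a thrice-punctured sphere. The area bound of part iii can be strict. On the sphere with $\alpha=(\frac1{10},\frac9{20},\frac15)$ and $\alpha'=(\frac9{20},\frac1{10},\frac15)$, the bound for $D_1$ exceeds the area of $g_1$.
\end{rem}

\begin{lemma}\label{disjoint}
Under the hypotheses of Theorem \ref{small}, the sets $\Gamma^{-1}(q)$, $q\in P$, are pairwise disjoint, and so are the sets $\Gamma(q)$.
\end{lemma}

\begin{proof}
Assume (a). By Proposition \ref{dichotomy}, $\Gamma^{-1}(q)=\{q\}$ for all $q$, so $\widetilde\Omega=X\setminus P$. Suppose that $y\in\Gamma(q)\cap\Gamma(q')$ with $q\neq q'$. Choose $x_\ep\to q$ and $x_\ep'\to q'$ whose images under $f_\ep$ tend to $y$. The preimage of the segment $[f_\ep(x_\ep),f_\ep(x_\ep')]$ crosses a fixed small circle around $q$. In the limit we get a regular point $x$ with $(x,y)\in\Gamma$. By \eqref{single}, $\Gamma^{-1}(y)=\{x\}$, a contradiction.

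Assume (b). We use the collar theorem of Dryden and Parlier \cite{DP}. On a closed hyperbolic surface with cone angles $2\pi\alpha_i<\pi$, other than a sphere with three cone points, the open balls centered at the $p_i$ with radii $s_i$ given by $\cosh s_i=1/\sin\pi\alpha_i$ are disjoint embedded cones. By symmetry, it is enough to show that $H(q)\subset B(q,s_i)$ when $q$ lies over $p_i$ and $\alpha_i<\alpha_i'$.

If not, the convex invariant set $H(q)$ contains $k$ isosceles triangles with disjoint interiors, apex $q$, apex angle $2\pi\alpha_i$, and legs of length $s$, for every $s<s_i$. Their base angles $\beta$ satisfy $\cot\beta=\cosh s\,\tan\pi\alpha_i$. As $s\to s_i$ this tends to $1/\cos\pi\alpha_i$, which exceeds $\tan\pi\alpha_i'$ by (b). So $\pi-2\beta>2\pi\alpha_i'$ for $s$ close to $s_i$. Each triangle then has area $\pi-2\beta-2\pi\alpha_i>2\pi(\alpha_i'-\alpha_i)$. This contradicts Proposition \ref{dichotomy}.
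\end{proof}

\begin{proof}[Proof of the first part of Theorem \ref{small}]
Let $q$ lie over $p_i$, and let $\Delta_i$ be the projection of $\Gamma^{-1}(q)$. By Lemma \ref{disjoint}, $\Sigma\setminus\Omega$ is the disjoint union of the $\Delta_i$, and $\Delta_i$ is the quotient of $\Gamma^{-1}(q)$ by the stabilizer of $q$. If $\alpha_i\geq\alpha_i'$, then $\Delta_i=\{p_i\}$ by Proposition \ref{dichotomy}.

Assume $\alpha_i<\alpha_i'$, and let $H_0$ be the closure of $\Int H(q)$. By Lemma \ref{hull}, $H_0\subset\Gamma^{-1}(q)$. By Lemma \ref{disjoint}, the only cone point of $\Gamma^{-1}(q)$ is $q$, which is interior to $H_0$. Near a regular point of $H_0$, the set $H(q)$ is a convex subset of $\mathbb H^2$ with non-empty interior, so it coincides there with $H_0$. Thus $H_0$ is open and closed in the connected set $H(q)$. It follows that $\Gamma^{-1}(q)=H(q)$ is a convex disk. Both ends of \eqref{balance} are then equal to $2\pi(k\alpha_i-1)+\Area H(q)$, and so $\Area(\Delta_i)=2\pi(\alpha_i'-\alpha_i)$. The argument for $\Sigma\setminus\Omega'$ is symmetric.
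\end{proof}

\subsection{Uniqueness}

The following statement holds for all cone angles.

\begin{prop}\label{uniqueness}
Let $\psi:(\Sp,g_1)\to(\Sp,g_2)$ be a minimal Lagrangian embedding isotopic to the identity. Then $\psi=\Psi$, and the graph of $\psi$ has area $m$.
\end{prop}

\begin{proof}
Let $\Sigma_r$ be the complement in $\Sigma$ of the $g_1$-disks of small radius $r$ around $\fkp$. On $\Sigma_r$, the map $\psi$ agrees with an element of $\Diff$. Being injective, it sends each of the punctured disks into the image of that disk under this element. So $\psi$ lifts to an equivariant map $X\setminus P\to X\setminus P$ which moves points by a bounded distance.

Let $F\in\Diff$. For small $\ep$, the sets $\psi(\Sigma_r)$ and $F(\Sigma_r)$ miss the caps, so $\psi$ is a Codazzi map from $(\Sigma_r,g_1)$ to $g_2^\ep$. Integrate Lemma \ref{calib} over $\Sigma_r$, with $f=\psi$. The boundary term is $O(r)$, uniformly in $\ep$. Letting $\ep\to0$ and then $r\to0$, we get
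\begin{equation}\label{last}
\E(\psi)+\int_{\Sp}(d\coth d-1)\lambda\,dA_1\leq\E(F),
\end{equation}
where $d=d(\psi,F)$ and $\lambda>0$ is the smallest singular value of $d\psi$. Hence $\E(\psi)\leq m$.

Conversely, \eqref{gain} gives $\E_\ep(f_\ep)\leq\E_\ep(\psi)$. By \eqref{dom} and Lemma \ref{caps}, $m\leq\E(\psi)$. So the area of the graph is $\E(\psi)=m$. Now \eqref{last} shows that every minimizing sequence converges to $\psi$ in measure, and so $\psi=\Psi$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{small}]
In case (a) we have $\Omega=\Sp$. So $\Psi$ is a minimal Lagrangian embedding isotopic to the identity, and it is the only one by Proposition \ref{uniqueness}. If (a) fails, then $\Psi$ is constant on a non-empty open set $D_i$. By Proposition \ref{uniqueness}, there is then no such embedding.
\end{proof}

Applying this to a map and to its inverse, we see that for angles smaller than $\pi$, a minimal Lagrangian diffeomorphism of $\Sp$ isotopic to the identity exists only when $\alpha=\alpha'$.

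\subsection{Maximal surfaces and spinning particles}

\begin{proof}[Proof of Corollary \ref{ads}]
We use the correspondence of \cite{KS,BS}. On $\Omega$, write $d\Psi=Rb$ and let $E$ be the identity of $T\Omega$. Put
$$I:=\tfrac14\,g_1\big((E+b)\cdot,(E+b)\cdot\big),\qquad B:=-J(E+b)^{-1}(E-b),$$
where $J$ is the complex structure of $I$. Since $\det b=1$, the tensor $B$ is self-adjoint for $I$ and traceless, with eigenvalues in $(-1,1)$.

The Levi-Civita connection of $I$ is $(E+b)^{-1}\nabla(E+b)$. So $B$ satisfies the Codazzi equation for $I$, and
$$K_I=-4/\det(E+b)=-1-\det B.$$
These are the Gauss--Codazzi equations of a maximal surface in $\mathrm{AdS}_3$. They define an equivariant maximal immersion of the universal cover of $\Omega$. The two components of its Gauss map are developing maps of the metrics
$$I\big((E+JB)\cdot,(E+JB)\cdot\big)=g_1,\qquad I\big((E-JB)\cdot,(E-JB)\cdot\big)=\Psi^*g_2.$$
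By Theorem \ref{small}, $\Omega$ is a deformation retract of $\Sp$ and $\Psi$ is isotopic to the identity. So the holonomy is $(\rho_1,\rho_2)$.

Identify $\mathrm{AdS}_3$ with $\mathrm{PSL}_2(\mathbb R)$, and let $r_\theta\in\mathrm{PSO}(2)$ be the rotation of angle $\theta$. Up to conjugation, the holonomy around $p_i$ is $x\mapsto r_{2\pi\alpha_i}\,x\,r_{2\pi\alpha_i'}^{-1}$. This is the conjugation by $r_{\pi(\alpha_i+\alpha_i')}$, composed with $x\mapsto r_c\,x\,r_c$ for $c=\pi(\alpha_i-\alpha_i')$. The first map is the rotation of angle $\pi(\alpha_i+\alpha_i')$ around the timelike geodesic $\mathrm{PSO}(2)$. The second is the translation of length $|c|$ along it.
\end{proof}

\begin{rem}
The surface is the slice $t=0$ of the AdS manifold $\Omega\times(-\frac\pi4,\frac\pi4)$ with metric
$$-dt^2+I\big((\cos t\,E+\sin t\,B)\cdot,(\cos t\,E+\sin t\,B)\cdot\big).$$
The correspondence between $b$ and $(I,B)$ is invertible. So in case (a), Theorem \ref{small} also gives uniqueness of the surface. It is the only maximal surface with principal curvatures in $(-1,1)$ whose Gauss map describes the graph of an embedding $(\Sp,g_1)\to(\Sp,g_2)$ isotopic to the identity.
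\end{rem}

\end{document}
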